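# Exact crowd-anticrowd theory of the Minority Game in the reduced strategy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crowd-anticrowd theory of the Minority Game takes the correlation between crowds and anticrowds from simulation. We remove this input for the game with random histories. For linear payoffs, all $\alpha=2^m/N$ and all $s$, we obtain exactly the volatility of slow learners, and the predictability and mean crowd-anticrowd imbalance at any learning rate. The imbalance has a phase transition, at $\alpha_c\approx0.458$ for $s=2$ and at $\alpha_c$ of order $s^2$ in general. For best-responding agents with the original payoff, we prove that the crowd-anticrowd upper estimate is asymptotically exact in the crowded regime.

---

Populations that compete for a scarce resource by learning from public information arise in markets, traffic and ecology [1]. Each agent reacts to a signal which the population itself produces. The central quantitative problem is to predict the size of the resulting fluctuations from the rules of the individuals.

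The Minority Game (MG) [2] is the standard model of this situation. Its volatility $\sigma$ has a minimum as a function of the memory $m$ [3]. Hart, Jefferies, Johnson and Hui [4] explained this through the cancellation of crowds by anticrowds in the reduced strategy space. Their general formula needs a rank-correlation function measured in the game, and their closed formulas assume extreme forms for that function. Replica [5], Fokker-Planck [6] and generating-functional [7] methods have since treated the *full* strategy space, with linear payoffs and random histories [8]. They give a transition at $\alpha\approx0.337$ for $s=2$, below which the game is unpredictable. They rely on independent strategy entries and do not apply to the reduced space, which is usually taken to be equivalent [2,4,9].

This paper solves the reduced-space game over the whole range of $\alpha$ and $s$, with no numerical input and no stationarity assumption. Result 1 gives the volatility and predictability. Result 2 gives the uncancelled part of the crowds in closed form, together with a new critical point. Result 3 settles the crowded regime for any payoff. The two strategy spaces turn out to be inequivalent. Two restrictions should be stated at once. Histories are random throughout. At intermediate $\alpha$ the volatility is exact only for slow learning, and for fast learning we obtain bounds.

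Let $N$ be odd, $s\ge2$, $P=2^m$ and $\alpha=P/N$. Label the histories $\mu$ and the $P$ anticorrelated strategy pairs $k$ by $m$-bit strings, and put $\xi^\mu_k=(-1)^{k\cdot\mu}$. A strategy is a signed coordinate vector $e$ of $\mathbb R^P$, and its action on history $\mu$ is $e\cdot\xi^\mu$. Agent $i$ draws $e_{i1},\dots,e_{is}$ independently and uniformly.

Let $z(t)$ be the sum of the $N$ strategies in use at time $t$. Then $z_k$ is the crowd minus the anticrowd of pair $k$, and the attendance is $A(t)=\xi^{\mu(t)}\cdot z(t)$. The histories $\mu(t)$ are independent and uniform. Strategy $e$ has score $e\cdot U$, where
$$U(0)=0,\qquad U(t+1)=U(t)-\xi^{\mu(t)}g(A(t)).\tag{1}$$
The original payoff is $g=\operatorname{sign}A$ and the linear payoff is $g=A/P$. Agents choose independently, with probabilities $f_{ia}(t)\propto e^{\Gamma e_{ia}\cdot U(t)}$ [8]. The learning rate $\Gamma=\infty$ means best response with random tie-breaking, as in Ref. [4].

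Write $\langle\cdot\rangle$ for the expected average over $t<T$, for given strategies. Since $P^{-1}\sum_\mu\xi^\mu_k\xi^\mu_l=\delta_{kl}$, the volatility and predictability are
$$\sigma^2=\langle A^2\rangle=\langle|z|^2\rangle,\qquad H=P^{-1}\sum_\mu\langle A|\mu\rangle^2=|\langle z\rangle|^2 .\tag{2}$$
The first identity is the crowd-anticrowd sum of Ref. [4], whose $\sigma$ is half of ours.

The pairs are the vertices of a random hypergraph whose edges are the agents. At fixed $\alpha$ this is locally a tree, in which each strategy is held by a Poisson number of agents with mean $\lambda=s/(2\alpha)$. Let $d_k$ be the number of times pair $k$ was drawn. In Results 1 and 2, limits $N\to\infty$ are at fixed $\alpha$ and $s$, in probability over the strategies.

We first identify the time-averaged crowds. For a profile $f$ of mixed strategies put
$$w_i(f)=\sum_af_{ia}e_{ia},\qquad w(f)=\sum_iw_i(f),\qquad \mathcal S(f)=-\sum_{i,a}f_{ia}\ln f_{ia}\in[0,N\ln s].$$
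The vectors $w(f)$ fill a polytope $K$. Let $w^*$ be its point nearest the origin, so that $w^*\cdot(w-w^*)\ge0$ on $K$. Write $w(t)=w(f(t))$. The choice rule maximizes $U\cdot w(f)+\mathcal S(f)/\Gamma$, so for any profile $f'$
$$U\cdot[w(t)-w(f')]\ge[\mathcal S(f')-\mathcal S(f(t))]/\Gamma .\tag{3}$$

Take the linear payoff and set $V(t)=U(t)+tw^*/P$. Its increment has conditional mean $-(w(t)-w^*)/P$ and mean square at most $\mathbb EA^2/P$. Also $V\cdot(w-w^*)\ge U\cdot(w-w^*)$. Hence
$$0\le\mathbb E|V(T)|^2\le\frac TP\Big[\sigma^2-2\langle U\cdot(w-w^*)\rangle\Big].\tag{4}$$
By Eq. (3) the right side is $O(T)$, so $V(T)/T\to0$. Since $\xi^\mu A-z$ is a bounded martingale difference, the time average of $z$ tends to $w^*$ in mean square, for every $\Gamma\le\infty$. This makes rigorous the minimization of $H$ found in Ref. [5].

To evaluate $w^*$ and $\sigma$, fix $\varepsilon>0$. A *response function* $\varphi(x)$ is the probability that an agent plays a given strategy $e$, as a function of the rate $x=-e\cdot w$ at which $e$ gains points. From a law for $\varphi$, form
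$$G(x)=x+\sum_{j=1}^{n}\varphi_j(x)-\sum_{j=1}^{n'}\varphi'_j(-x).\tag{5}$$
Here $n,n'$ are Poisson($\lambda$) and all variables are independent. The two sums are the crowd and the anticrowd. With independent copies $G_a$, consider
$$f_a=\frac{e^{x_a/\varepsilon}}{\sum_{b=1}^se^{x_b/\varepsilon}},\qquad G_a(x_a)=-f_a .\tag{6}$$
Setting $x_1=x$ and imposing the second equation for $a\ge2$ only defines a new response function $\varphi(x)=f_1$. Start from $\varphi=0$ and iterate $L$ times. Then let $x_0$ be the zero of $G$, let $f$ solve Eq. (6) for all $a$, and put
$$h=\lim_{\varepsilon\to0}\lim_{L\to\infty}\alpha\,\mathbb Ex_0^2,\qquad v=h+1-\lim_{\varepsilon\to0}\lim_{L\to\infty}\mathbb E\sum_af_a^2 .\tag{7}$$

**Result 1.** *The limits (7) exist for all $\alpha>0$ and $s\ge2$. For the linear payoff:*

*(a) At every learning rate, $H/N\to h$ as $T\to\infty$ and then $N\to\infty$.*

*(b) Put $\theta=\Gamma T/P$. Then $\sigma^2/N\to v$ as $N\to\infty$, followed by $\Gamma\to0$ and $\theta\to\infty$ in any manner.*

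The static part of the proof adapts the regularization used by Anantharam and Salez [10] for Hajek's load-balancing problem [11]. Here the loads have signs, and the regularizer is the entropy because that is what the dynamics selects.

Let $f^\varepsilon$ minimize the strictly convex function $\frac12|w(f)|^2-\varepsilon\mathcal S(f)$, and put $w^\varepsilon=w(f^\varepsilon)$. It is characterized by $f^\varepsilon_{ia}\propto e^{-e_{ia}\cdot w^\varepsilon/\varepsilon}$. On a finite tree, solving these conditions from the leaves inward gives exactly Eqs. (5) and (6), which are therefore uniquely solvable.

We show that $w^\varepsilon$ is local. Suppose the neighbourhood of a pair $o$ is a tree out to distance $L+1$. Solve the problem again without the agents beyond distance $L$, and let $\delta$ be the change in $w^\varepsilon$. Integrating the derivative of the first equation in (6) gives, at each interior pair,
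$$\delta_k=-\sum_lc_{kl}(\delta_k\pm\delta_l),\qquad c_{kl}\ge0,\qquad\sum_lc_{kl}\le\frac{d_k}{4\varepsilon},$$
where $l$ runs over the neighbours of $k$. So if $\delta_k\neq0$, some neighbour has $|\delta_l|\ge(1+4\varepsilon/d_k)|\delta_k|$. Following such neighbours from $o$ never repeats a pair, and so reaches distance $L$, where $|\delta_l|\le2d_l$. Along some geodesic from $o$, with degrees $d_0,\dots,d_L$, we thus have
$$|\delta_o|\le2d_L\prod_{j<L}(1+4\varepsilon/d_j)^{-1}.$$

There are on average $[2\lambda(s-1)]^L$ geodesics, and the degrees have Poisson tails. For a large constant $C$, the probability that any geodesic has $\sum_jd_j>CL$ therefore tends to zero. Otherwise at least half the factors have $d_j\le2C$, and $|\delta_o|\le2CL(1+2\varepsilon/C)^{-L/2}\to0$.

The law of large numbers for neighbourhoods now applies, with $|w_k^\varepsilon|\le d_k$ supplying uniform integrability. It shows that $|w^\varepsilon|^2/N$ and $N^{-1}\sum_i|w_i(f^\varepsilon)|^2$ converge to the two inner limits in Eq. (7). It also shows that $\mathcal S(f^\varepsilon)/N$ has a limit $\mathcal S_\varepsilon$.

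Next let $\varepsilon\to0$. Optimality of $w^*$ and $f^\varepsilon$ gives
$$|w^\varepsilon-w^*|^2\le|w^\varepsilon|^2-|w^*|^2\le2\varepsilon N\ln s,\tag{8}$$
which proves (a). Expanding about the minimizer and using Pinsker's inequality gives, for any $f$,
$$\sum_i\|f_i-f_i^\varepsilon\|_1^2\le\frac{|w(f)|^2-|w^\varepsilon|^2}{\varepsilon}+2[\mathcal S(f^\varepsilon)-\mathcal S(f)].\tag{9}$$
Comparing minimizers shows that both $|w^\varepsilon|$ and $\mathcal S(f^\varepsilon)$ are nondecreasing in $\varepsilon$. Hence $\mathcal S_\varepsilon$ converges as $\varepsilon\to0$. Take $f=f^\eta$ with $\eta<\varepsilon$ in Eq. (9), and note that
$$\big||w_i(f)|^2-|w_i(f')|^2\big|\le2\|f_i-f'_i\|_1.\tag{10}$$
The second limit in Eq. (7) then exists by the Cauchy criterion.

It remains to show that the game follows $f^\varepsilon$. The agents choose independently given $U$, so
$$\sigma^2=\Big\langle|w|^2+\sum_i(1-|w_i|^2)\Big\rangle .\tag{11}$$
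We use the standard exponential-weights potential [12],
$$\Phi(U)=\Gamma^{-1}\sum_i\ln\sum_ae^{\Gamma e_{ia}\cdot U}.$$
Each score moves by $\pm A/P$. By Hoeffding's lemma the mean increment of $\Phi$ is at most $-\mathbb E|w|^2/P+\Gamma N\,\mathbb EA^2/(2P^2)$. Moreover $\Phi(0)=N\ln s/\Gamma$, $\Phi(U)\ge w^*\cdot U$ and $\mathbb EU(T)=-T\langle w\rangle/P$. Summing over time and using $|w|^2-w^*\cdot w\ge\frac12(|w|^2-|w^*|^2)$ gives
$$0\le\Delta\equiv\langle|w|^2\rangle-|w^*|^2\le\frac{2N\ln s}{\theta}+\frac{\Gamma\sigma^2}{\alpha}.\tag{12}$$
With Eq. (11), this also shows that $\sigma^2=O(N)$ uniformly for $\Gamma\le\alpha/2$ and $\theta\ge1$.

Equation (4) gives $\langle U\cdot(w-w^*)\rangle\le\sigma^2/2$, and Eq. (1) gives $|\langle U\rangle|\le T\sigma/P$. Apply Eq. (3) with $f'=f^\eta$ and use Eq. (8):
$$\mathcal S(f^\eta)-\langle\mathcal S(f)\rangle\le\tfrac12\Gamma\sigma^2+\theta\sigma\sqrt{2\eta N\ln s}.$$
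Inserting this and Eq. (12) into Eq. (9) yields
$$\Big\langle\sum_i\|f_i-f_i^\varepsilon\|_1^2\Big\rangle\le\frac\Delta\varepsilon+\Gamma\sigma^2+2[\mathcal S(f^\varepsilon)-\mathcal S(f^\eta)]+2\theta\sigma\sqrt{2\eta N\ln s}.$$
Divide by $N$. Let $N\to\infty$, then $\eta\to0$, then $\Gamma\to0$ and $\theta\to\infty$, and finally $\varepsilon\to0$. The right side vanishes. Equations (10)-(12) and the Cauchy-Schwarz inequality now prove (b).

One consequence is immediate. A fraction $e^{-s^2/\alpha}$ of the agents share no pair with anyone, and each contributes $1/s$ to $|w^*|^2$. Hence $h\ge e^{-s^2/\alpha}/s>0$. Unlike the full game, the reduced game has no unpredictable phase at any $\alpha>0$.

It does have a transition of its own, which concerns the frustration discussed in Ref. [4]. Let $Z$ be the difference of independent Poisson variables with means $\lambda a$ and $\lambda b$. Define
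$$B(a,b)=\alpha\,\mathbb E|Z|+\frac s2(a+b)-(s-1)\Big(a^{\frac s{s-1}}+b^{\frac s{s-1}}\Big)-1,\qquad \ell(\alpha,s)=\max_{[0,1]^2}B.\tag{13}$$

**Result 2.** *For the linear payoff and every learning rate, including best response, the uncancelled fraction $N^{-1}\sum_k|\langle z_k\rangle|$ tends to $\ell$ as $T\to\infty$ and then $N\to\infty$. For every payoff and learning rule, $\sigma^2/N\ge\ell-o(1)$. The function $\ell$ is analytic in $\alpha$ above a point $\alpha_c(s)$ and singular there. We have $\alpha_c(2)\approx0.458$, and as $s\to\infty$,*
$$[1+o(1)]\frac{s^2}{2e}\le\alpha_c(s)\le\frac{s(s-1)}2 .$$

In a profile with $w(f)=w^*$, each agent uses only strategies that minimize $e\cdot w^*$. These also minimize $e\cdot\operatorname{sign}w^*=\operatorname{sign}(e\cdot w^*)$. So for all $w\in K$,
$$\|w^*\|_1\le w\cdot\operatorname{sign}w^*\le\|w\|_1.$$
The game therefore achieves the greatest possible cancellation. Since $z$ has integer entries, we also have $|z|^2\ge\|z\|_1\ge\|w^*\|_1$ at all times.

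To compute $\|w^*\|_1$, build a bipartite graph with capacities:

- Side $\mathcal B$ consists of the $2P$ strategies. The capacity of $R$ is the number of times its partner $\bar R$ was drawn.
- Side $\mathcal A$ has two vertices per agent. Vertex $i^+$ has capacity $1$ and is joined to each $e_{ia}$ by an edge of capacity $2$. This edge capacity never binds and serves only as a label.
- Vertex $i^-$ has capacity $s-1$ and is joined to each $-e_{ia}$ by an edge of capacity $1$.

An allocation puts nonnegative integer loads on the edges within all capacities. Let $M$ be the largest total load. By the integrality of network flows, fractional loads give the same maximum.

Let $i^+$ offer loads $f_{ia}$ and let $i^-$ offer loads $1-f'_{ia}$, where $f,f'$ are profiles. Writing $n_R(f)$ for the mean number of agents playing $R$, the overflow is $\sum_R[n_R(f)-n_{\bar R}(f')]_+$. This is convex in $(f,f')$. It is also symmetric under $f\leftrightarrow f'$, because the brackets sum to zero. Its minimum is thus attained at $f=f'$, where it equals $\|w(f)\|_1$. Hence $M=sN-\|w^*\|_1$.

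We now use Theorem 1 of Leconte, Lelarge and Massoulié [13]. Suppose bipartite graphs converge locally to a two-sided Galton-Watson tree, with degrees $D$, edge capacities $C$, and vertex capacities $W$ of finite mean. Then $M/|\mathcal A|$ tends to the infimum of
$$\mathbb E\min\Big(W^{\mathcal A},\sum_jX_j\Big)+\frac{\mathbb ED^{\mathcal A}}{\mathbb ED^{\mathcal B}}\,\mathbb E\Big[\Big(W^{\mathcal B}-\sum_j\big[W^{\mathcal B}-\textstyle\sum_{l\ne j}Y_l\big]_0^{C_j}\Big)_+\mathbf 1\big\{W^{\mathcal B}<\textstyle\sum_jC_j\big\}\Big].\tag{14}$$
Here $[\cdot]_0^C$ denotes clipping to $[0,C]$. The $X_j,Y_j$ are independent integer messages whose laws depend on the edge capacity. The infimum is over laws solving
$$Y=\Big[W^{\mathcal A}-\sum X\Big]_0^C,\qquad X=\Big[W^{\mathcal B}-\sum Y\Big]_0^C,$$
with sums over the other edges of the vertex reached along an edge of capacity $C$.

In our graph a strategy has independent Poisson($\lambda$) numbers of edges of the two kinds, and $W^{\mathcal B}$ is its number of capacity-1 edges. All $Y$ lie in $\{0,1\}$. Let $a=\Pr(Y=1)$ on capacity-2 edges and $b=\Pr(Y=0)$ on capacity-1 edges. Then $\sum Y-W^{\mathcal B}$ is distributed as $Z$, so $X=[-Z]_0^2$ and $X=[1-Z]_0^1$ on the two kinds of edge. The recursion becomes
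$$a=Q_+^{s-1},\qquad b=Q_-^{s-1},\qquad Q_\pm=\Pr(\pm Z\ge0).\tag{15}$$

The first term of Eq. (14) is $\frac12(1-Q_+^s+sQ_--Q_-^s)$. In the second, the prefactor is $\alpha$ and the integrand is $W^{\mathcal B}\mathbf 1\{Z\ge1\}$, with mean $\lambda[1-Q_--b\Pr(Z=1)]$. Hence $\|w^*\|_1/N$ tends to the maximum, over solutions of Eq. (15), of
$$Q_+^s+Q_-^s-1+sb\Pr(Z=1).\tag{16}$$

Now $\partial_aB=s(Q_+-a^{1/(s-1)})$, and similarly for $b$. The signs of these derivatives on the boundary show that $B$ attains its maximum at a solution of Eq. (15). At any solution $B$ equals Eq. (16), by the Poisson identities
$$\mathbb E|Z|=\lambda a\,\mathbb E\operatorname{sign}(Z+1)-\lambda b\,\mathbb E\operatorname{sign}(Z-1),\qquad a\Pr(Z=-1)=b\Pr(Z=1).$$
This proves the first two statements of Result 2.

To locate the transition, put $p_\kappa(t)=e^{-t}I_0(\kappa t)$, with $I_n$ the modified Bessel functions. For $\kappa\le1$ this decreases in $t$. When $a=b$ we have $Q_\pm=Q=\frac12[1+p_1(\zeta)]$ with $\zeta=2\lambda a$. So Eq. (15) has exactly one symmetric solution, and its value $\ell_0(\alpha)$ is analytic for all $\alpha>0$.

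We have $\partial_aQ_+=\lambda\Pr(Z=-1)$ and $\partial_bQ_+=-\lambda\Pr(Z=0)$. For $\alpha>s(s-1)/2$, Eq. (15) is therefore a contraction and $\ell=\ell_0$. The same derivatives show that the symmetric point is not a maximum along the direction $(1,-1)$ once
$$(s-1)\lambda Q^{s-2}[\Pr(Z=0)+\Pr(Z=1)]>1.$$
Since $\int_0^\zeta p_1=\zeta e^{-\zeta}[I_0(\zeta)+I_1(\zeta)]$, this condition is $\alpha<\alpha_s$, where
$$(s-1)\int_0^{\zeta_s}p_1=1+p_1(\zeta_s),\qquad\alpha_s=\frac s{\zeta_s}\Big[\frac{1+p_1(\zeta_s)}2\Big]^{s-1}.\tag{17}$$
Thus $\alpha_c=\sup\{\alpha:\ell>\ell_0\}$ lies in $[\alpha_s,s(s-1)/2]$, and $\ell$ cannot be analytic there. For large $s$, $\zeta_s\sim2/s$ and $\alpha_s\sim s^2/(2e)$. At this point an agent has on average $e$ anticorrelated partners, which is the Karp-Sipser threshold for matchings [14]. In the full space the critical point grows only like $s/2$ [5].

For $s=2$, the Bessel series give $\zeta_2\approx2.744$ and $\alpha_2\approx0.458$. We show that $\alpha_c=\alpha_2$. Take a solution with $a\ne b$, and put $\zeta=\lambda(a+b)$ and $\kappa=2\sqrt{ab}/(a+b)<1$. Regard $Z$ as a unit-rate random walk at time $\zeta$. Its return probability is $p_\kappa(t)$, and its mean sign changes at rate $p_\kappa(t)(a-b)/(a+b)$. The difference and sum of Eqs. (15) then give
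$$F(\zeta,\kappa)\equiv\int_0^\zeta p_\kappa-p_\kappa(\zeta)=1,\qquad\alpha=\frac{1+p_\kappa(\zeta)}{\zeta}.$$

The coefficient of $\kappa^{2n}$ in $F$ has the sign of $\int_0^\zeta(t/\zeta)^{2n}e^{-t}dt-e^{-\zeta}$, which decreases with $n$. The coefficients thus change sign at most once, from positive to negative. So $\partial_\kappa F>0$ on $(0,1]$ provided this holds at $\kappa=1$. There
$$\partial_\kappa F=\zeta e^{-\zeta}\Big[\frac\zeta3(I_1+I_2)-I_1\Big].$$
This is positive at $\zeta_2$, because $I_1/I_2=4/\zeta+I_3/I_2\le4/\zeta+1$. Hence $F(\zeta_2,\kappa)<F(\zeta_2,1)=1$. As $F$ increases with $\zeta$, we get $\zeta>\zeta_2$ and so $\alpha<\alpha_2$. This completes the proof of Result 2.

Slow learning suppresses the growth of $\sigma$ at small $m$, since $v\le h+1-1/s$. We therefore return to best response. The upper estimate of Ref. [4] is, in our normalization,
$$\sigma_{\rm CA}^2=\sum_{r=1}^P(n_r-n_{2P+1-r})^2,\qquad n_r=N\Big[\Big(1-\frac{r-1}{2P}\Big)^s-\Big(1-\frac r{2P}\Big)^s\Big].\tag{18}$$
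For large $P$, $\sigma^2_{\rm CA}\sim K_sN^2/P$ with
$$K_s=\frac{s^2}2\Big[\frac1{2s-1}-\frac{(s-1)!^2}{(2s-1)!}\Big].$$

**Result 3.** *Let $\Gamma=\infty$ and $\alpha\le1$. Let $g$ be any payoff that does not vanish on odd integers. Let $\sigma(t)^2=\mathbb EA(t)^2$, averaged also over the strategies, and put $\Lambda=\ln(es^2/\alpha)$. There is an absolute constant $C$ such that, for all $t\ge m\ge5$,*
$$|\sigma(t)-\sigma_{\rm CA}|\le9\sqrt{sN\Lambda}+\frac{Cs^2}{m^{1/4}}\frac N{\sqrt P}.\tag{19}$$
*At fixed $s$, therefore, $\sigma(t)/\sigma_{\rm CA}\to1$ uniformly in $t\geq m$ as $\alpha\to0$ and $m\to\infty$.*

The idea is to control every score vector at once. Break the ties at time $t$ by independent random priorities. Let $e_i(U)$ be the strategy that agent $i$ would play given scores $U$. Put $z(U)=\sum_ie_i(U)$, and let $\bar z(U)$ be its mean for fixed $U$. By symmetrization with independent signs $\epsilon_i$,
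$$\mathbb E\sup_U|z(U)-\bar z(U)|^2\le4\,\mathbb E\sup_U\Big|\sum_i\epsilon_ie_i(U)\Big|^2 .$$
The choices are fixed by the signs of $J=Ns(s-1)/2$ linear forms in $U$. These take at most $(2eJ/P)^P\le e^{P\Lambda}$ patterns.

Mark the first $D=\lceil s/\alpha\rceil$ draws of each pair. Unmarked draws change coordinate $k$ by at most $(d_k-D)_+$, and
$$\mathbb E\sum_k(d_k-D)_+^2\le\sum_k\operatorname{Var}d_k\le sN.$$
For a fixed pattern, the marked draws give a vector $y$ whose coordinates are independent sums of at most $D$ signs. So $\mathbb Ee^{|y|^2/4D}\le2^{P/2}$, and Jensen's inequality gives
$$\mathbb E\max|y|^2\le4D\big(P\Lambda+\tfrac12P\ln2\big)\le12sN\Lambda .\tag{20}$$
The root mean square of $\sup_U|z-\bar z|$ is thus at most $9\sqrt{sN\Lambda}$.

If $U$ has no ties, ranks $r$ and $2P+1-r$ are anticorrelated and $|\bar z(U)|=\sigma_{\rm CA}$. Ties replace $n_r$ by its average over the tied ranks. Successive $n_r$ differ by at most $Ns^2/(4P^2)$. So ties move $\bar z$ by at most $s^2N\sqrt{q/P}$, where $q$ is the fraction of ordered pairs $(R,R')$ of strategies with equal scores.

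It remains to show that $\mathbb Eq=O(m^{-1/2})$. Put $n=\lfloor m/5\rfloor$ and condition on the game up to time $t-n$. Discard the fraction at most $3/P$ of pairs $(R,R')$ whose labels $k,k'$ are linearly dependent mod 2. Among the rest, let $\nu(d)$ be the fraction with score difference $d$ at time $t-n$. Let $\nu(\omega,d)$ be the part of it whose $2n$ actions on the next $n$ histories form the pattern $\omega$.

The pattern of each pair is uniform, and is independent of the pattern of all but a fraction $12/P$ of the pairs. Hence $\mathbb E\nu(\omega,d)=4^{-n}\nu(d)$ and $\sum_d\operatorname{Var}\nu(\omega,d)\le12/P$.

A pair is tied at time $t$ exactly when $d=\sum_jg_j(R_j-R'_j)$. Here $R_j,R_j'$ are its actions and $g_j\ne0$ are the realized payoffs. Whatever the $g_j$, this sum takes any given value for at most a fraction $n^{-1/2}$ of the patterns, by the Littlewood-Offord bound [15]. Therefore
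$$\mathbb Eq\le n^{-1/2}+4^n\sqrt{12/P}+3/P=O(m^{-1/2}),$$
and Eq. (19) follows from Minkowski's inequality.

The lower estimate of Ref. [4], which for $s=2$ is smaller by a factor $\sqrt2$, is thus not approached in this limit. The argument behind Eq. (20) also applies to the $s^N$ choice patterns of the full space, with $D=N$. It gives $\sigma^2\le4N^2\ln s/P+2N\ln2$ there, whereas $K_s\sim s/4$. The crowded volatilities of the two spaces therefore differ by a factor that is unbounded in $s$.

For large $m$ the hypergraph breaks into small trees. Components with three or more agents contribute $O(\alpha^{-2})$ to $\sigma^2/N$. There are $Ns^2/(2\alpha)$ two-agent components to leading order. In half of them the agents hold anticorrelated strategies, and $w^*=0$ forces both to play these and cancel. In the other half they share a strategy, which each plays with frequency $1/(2s-1)$. Hence
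$$v=1-\frac{s^2}{2\alpha}\Big[1-\frac1{(2s-1)^2}\Big]+O(\alpha^{-2}).\tag{21}$$
This replaces the high-$m$ estimates $1-1/(2\alpha)$ and $1-s/(2\alpha)$ of Ref. [4].

For the linear payoff these frequencies hold at every $\Gamma$. Two agents play their shared strategy together at most as often as either plays it. So at any learning rate the right side of Eq. (21), with $(2s-1)^2$ replaced by $2s-1$, bounds the long-time $\sigma^2/N$ from above. The isolated agents give the lower bound $e^{-s^2/\alpha}$. With Result 3, this proves non-monotonicity for best response with the linear payoff: $\sigma^2/N$ diverges as $\alpha\to0$, and tends to the coin-toss value from below as $\alpha\to\infty$.

In summary, the crowd-anticrowd picture can be made exact in the strategy space where it was formulated. For all $\alpha$ and $s$ we have obtained the volatility of slow learners, and the predictability and uncancelled crowd fraction at any learning rate. The reduced game has its own critical point and is not equivalent to the full game. The exact volatility of fast learners at intermediate $\alpha$, and the extension to real histories, remain open.

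---

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

[2] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997); **256**, 514 (1998).

[3] R. Savit, R. Manuca and R. Riolo, Phys. Rev. Lett. **82**, 2203 (1999).

[4] M. Hart, P. Jefferies, N. F. Johnson and P. M. Hui, *Crowd-anticrowd theory of the Minority Game*, Physica A **298**, 537 (2001).

[5] D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000); M. Marsili, D. Challet and R. Zecchina, Physica A **280**, 522 (2000).

[6] M. Marsili and D. Challet, Phys. Rev. E **64**, 056138 (2001).

[7] J. A. F. Heimel and A. C. C. Coolen, cond-mat/0012045; A. C. C. Coolen and J. A. F. Heimel, cond-mat/0107600; N. Shayeghi and A. C. C. Coolen, cond-mat/0606448.

[8] A. Cavagna, Phys. Rev. E **59**, R3783 (1999); A. Cavagna, J. P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. **83**, 4429 (1999).

[9] K. H. Ho, W. C. Man, F. K. Chow and H. F. Chau, cond-mat/0411554.

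[10] V. Anantharam and J. Salez, Ann. Appl. Probab. **26**, 305 (2016). For hypergraphs see P. Delgosha and V. Anantharam, arXiv:1710.00308.

[11] B. Hajek, IEEE Trans. Inf. Theory **36**, 1398 (1990).

[12] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006).

[13] M. Leconte, M. Lelarge and L. Massoulié, arXiv:1207.1659.

[14] R. M. Karp and M. Sipser, Proc. 22nd IEEE FOCS, 364 (1981).

[15] P. Erdős, Bull. Am. Math. Soc. **51**, 898 (1945).
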